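# A short proof of Walker's theorem on generic bicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walker's theorem describes oplax functors out of a generic bicategory, and the oplax transformations and icons between them, by comonad-like data. We deduce it from one elementary lemma on natural transformations. We also show that the printed statement omits a hypothesis which the original proof uses and which cannot be dropped. We prove the theorem under this hypothesis, and also without it when the coassociativity axiom is read up to isomorphism.

## 1. Introduction

**Previous work.** The theorem is [W1, Theorem 19], and it is the main tool in [W2]. The only detailed proof I know is the original one. That proof transports the data and each axiom from a chosen class of generic 2-cells to all generic 2-cells. It then constructs the oplax constraints and proves their associativity, using a lemma on ternary generics and two seven-region diagrams. The converse, the two round trips, and both directions for transformations are checked separately. Walker also outlines an approach through Day convolution and doctrinal Yoneda structures, but notes that it does not give an efficient proof [W1, §4].

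**What is new.**

1. *A simpler proof* (§3). Each axiom for an oplax functor, oplax transformation or icon is an equation between two natural transformations. We observe that each of Walker's corresponding axioms is that same equation, evaluated on a generating class of arrows. One evaluation therefore proves both directions. Genericity is used in a single lifting. No axiom is transported, and no ternary generics, coherence theorem or convolution are needed.

2. *A correction* (§4). The original proof assumes that composable generics can be replaced by *composable* members of the chosen class. This is true in all the examples of [W1]. It does not follow from the stated hypotheses, and a finite example shows that the printed statement about oplax functors is false in general. Theorem 1 is Walker's theorem, with his axioms unchanged, under a weak form (P) of his tacit assumption. Theorem 2 covers every coherent class with no added hypothesis. The statements about transformations and icons need no correction.

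**Credit.** Generic morphisms go back to Diers and Joyal; see [We]. The formulas for the bijection are Walker's. Lemma 3 is a Yoneda-style argument. Its second part is a version of the fact, remarked on for another purpose in [W3, §2.7], that a familial functor is an absolute left Kan extension along its generics. The proofs below rely on no cited result.

## 2. Statement

Horizontal composition is written $a;b$, in diagrammatic order. Composition in a category, including vertical composition of 2-cells, is written from right to left, by a dot or by juxtaposition. The constraints of a bicategory are
$$\mathrm{as}\colon a;(b;d)\to(a;b);d,\qquad \mathrm{lu}\colon a\to 1;a,\qquad \mathrm{ru}\colon a\to a;1 .$$

### Generics

Let $T\colon\mathcal P\to\mathcal Q$ be a functor. A *$T$-arrow* is an object $p$ together with an arrow $x\colon c\to Tp$. A class $D$ of $T$-arrows *generates* if every $T$-arrow has the form $Ts\cdot\delta\cdot z$ with $\delta\in D$.

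A $T$-arrow $\delta$ is *generic* if, whenever $Ts\cdot x=Tu\cdot\delta$, there is a unique $v$ with $x=Tv\cdot\delta$. Uniqueness in the case $s=1$ says that $\delta$ can be *cancelled*: for parallel $u,v$, if $Tv\cdot\delta=Tu\cdot\delta$ then $v=u$. Hence a generic $\delta$ satisfies
$$Ts\cdot x=Tu\cdot\delta\quad\Longrightarrow\quad x=Tv\cdot\delta\ \text{ and }\ u=sv\ \text{ for some }v. \tag{G}$$

A bicategory $\mathscr A$ is *generic* if every 2-cell $c\to a;b$ factors as $(s;t)\cdot\delta$, where $\delta\colon c\to l;r$ is generic for the composition functor. An *augmentation* is a 2-cell $n\to1_X$.

Let $\Delta_2$ be a class of generics, $\Omega_2$ the class of their domains, and $\Delta_0$ a class of augmentations. Following [W1, Definition 16], the pair $(\Delta_2,\Delta_0)$ is *coherent* if:

- **(C1)** Every generic is $(\zeta_1;\zeta_2)\cdot\delta\cdot\zeta^{-1}$ for some $\delta\in\Delta_2$ and invertible $\zeta,\zeta_1,\zeta_2$.
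- **(C2)** Every augmentation is $\varepsilon\cdot\xi^{-1}$ for some $\varepsilon\in\Delta_0$ and invertible $\xi$.
- **(C3)** For all $\delta_1\colon c\to h;r$ and $\delta_2\colon h\to l;m$ in $\Delta_2$, there are $\delta_3\colon c\to l;k$ and $\delta_4\colon k\to m;r$ in $\Delta_2$ with
$$(\delta_2;r)\cdot\delta_1=\mathrm{as}\cdot(l;\delta_4)\cdot\delta_3. \tag{1}$$
- **(C4)** For each $c\in\Omega_2$ there are $\delta\in\Delta_2$ and $\varepsilon\in\Delta_0$ with $(\varepsilon;c)\cdot\delta=\mathrm{lu}_c$.
- **(C5)** For each $c\in\Omega_2$ there are $\delta\in\Delta_2$ and $\varepsilon\in\Delta_0$ with $(c;\varepsilon)\cdot\delta=\mathrm{ru}_c$.

The tacit hypothesis, discussed in §4, is:

- **(P)** The cells $(\delta_2;r)\cdot\delta_1$ with $\delta_1,\delta_2\in\Delta_2$ generate, for each functor $T(a,b,d)=(a;b);d$.

### Oplax structures

A *locally defined functor* $L\colon\mathscr A\to\mathscr C$ is a map on objects together with functors $\mathscr A_{X,Y}\to\mathscr C_{LX,LY}$. An *oplax structure* on $L$ consists of natural cells $\varphi_{a,b}\colon L(a;b)\to La;Lb$ and cells $\lambda_X\colon L1_X\to1_{LX}$ such that
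$$(\varphi_{a,b};Ld)\cdot\varphi_{a;b,\,d}=\mathrm{as}\cdot(La;\varphi_{b,d})\cdot\varphi_{a,\,b;d}\cdot L\mathrm{as}^{-1}, \tag{2}$$
$$(\lambda_X;La)\cdot\varphi_{1_X,a}\cdot L\mathrm{lu}=\mathrm{lu},\qquad (La;\lambda_Y)\cdot\varphi_{a,1_Y}\cdot L\mathrm{ru}=\mathrm{ru}. \tag{3}$$

Let $(L,\varphi,\lambda)$ and $(K,\psi,\gamma)$ be oplax functors. *Transformation data* consist of 1-cells $\vartheta_X\colon LX\to KX$ and 2-cells $\vartheta_a\colon La;\vartheta_Y\to\vartheta_X;Ka$ natural in $a\colon X\to Y$. Write $\vartheta_a*\vartheta_b$ for the pasting $(\vartheta_a;Kb)\cdot(La;\vartheta_b)$ with associators inserted, and put $\iota=\mathrm{ru}\cdot\mathrm{lu}^{-1}$. The data form an *oplax transformation* if
$$(\vartheta_X;\psi_{a,b})\cdot\vartheta_{a;b}=(\vartheta_a*\vartheta_b)\cdot(\varphi_{a,b};\vartheta_Z),\qquad (\vartheta_X;\gamma_X)\cdot\vartheta_{1_X}=\iota\cdot(\lambda_X;\vartheta_X). \tag{4}$$
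If $L$ and $K$ agree on objects, an *icon* is a natural family $\vartheta_a\colon La\to Ka$ with
$$\psi_{a,b}\cdot\vartheta_{a;b}=(\vartheta_a;\vartheta_b)\cdot\varphi_{a,b},\qquad \gamma_X\cdot\vartheta_{1_X}=\lambda_X. \tag{5}$$

### The theorem

For $\delta\colon c\to l;r$ in $\Delta_2$ and $\varepsilon\colon n\to1_X$ in $\Delta_0$, put
$$\Phi_\delta=\varphi_{l,r}\cdot L\delta\colon Lc\to Ll;Lr,\qquad \Lambda_\varepsilon=\lambda_X\cdot L\varepsilon\colon Ln\to1_{LX}. \tag{6}$$
Define $\Psi,\Gamma$ from $\psi,\gamma$ in the same way.

**Theorem 1.** *Let $\mathscr A$ be a generic bicategory with a coherent pair $(\Delta_2,\Delta_0)$, and let $\mathscr C$ be a bicategory. Below, $\delta,\delta',\delta_i$ range over $\Delta_2$, and $\varepsilon,\varepsilon'$ range over $\Delta_0$.*

**(I)** *Assume* (P)*, and let $L\colon\mathscr A\to\mathscr C$ be a locally defined functor. Then* (6) *is a bijection from oplax structures on $L$ to families $(\Phi_\delta,\Lambda_\varepsilon)$ satisfying the following axioms.*

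- **(a)** If $\delta'\cdot\zeta=(\zeta_1;\zeta_2)\cdot\delta$, then $\Phi_{\delta'}\cdot L\zeta=(L\zeta_1;L\zeta_2)\cdot\Phi_\delta$.
- **(b)** If $\varepsilon'\cdot\xi=\varepsilon$, then $\Lambda_{\varepsilon'}\cdot L\xi=\Lambda_\varepsilon$.
- **(c)** If (1) holds, then $(\Phi_{\delta_2};Lr)\cdot\Phi_{\delta_1}=\mathrm{as}\cdot(Ll;\Phi_{\delta_4})\cdot\Phi_{\delta_3}$.
- **(d)** If $(\varepsilon;c)\cdot\delta=\mathrm{lu}$, then $(\Lambda_\varepsilon;Lc)\cdot\Phi_\delta=\mathrm{lu}$.
- **(e)** If $(c;\varepsilon)\cdot\delta=\mathrm{ru}$, then $(Lc;\Lambda_\varepsilon)\cdot\Phi_\delta=\mathrm{ru}$.

**(II)** *Transformation data between oplax functors $L,K\colon\mathscr A\to\mathscr C$ form an oplax transformation if and only if, for all $\delta$ and $\varepsilon$,*
$$(\vartheta_X;\Psi_\delta)\cdot\vartheta_c=(\vartheta_l*\vartheta_r)\cdot(\Phi_\delta;\vartheta_Z),\qquad(\vartheta_X;\Gamma_\varepsilon)\cdot\vartheta_n=\iota\cdot(\Lambda_\varepsilon;\vartheta_X).$$

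**(III)** *If $L$ and $K$ agree on objects, a natural family $\vartheta_a\colon La\to Ka$ is an icon if and only if, for all $\delta$ and $\varepsilon$,*
$$\Psi_\delta\cdot\vartheta_c=(\vartheta_l;\vartheta_r)\cdot\Phi_\delta,\qquad\Gamma_\varepsilon\cdot\vartheta_n=\Lambda_\varepsilon .$$

To dispense with (P), read (c) up to isomorphism:

- **(c′)** Axiom (c) holds for all generics, where the value of $\Phi$ at a generic written as in (C1) is $(L\zeta_1;L\zeta_2)\cdot\Phi_\delta\cdot L\zeta^{-1}$.

**Theorem 2.** *With* (c′) *in place of* (c)*, part* (I) *holds for every coherent pair.*

## 3. Proof of Theorem 1

Consider functors $T\colon\mathcal P\to\mathcal Q$, $F\colon\mathcal Q\to\mathcal R$ and $G\colon\mathcal P\to\mathcal R$. The *value* of a natural transformation $\alpha\colon FT\Rightarrow G$ at a $T$-arrow $x\colon c\to Tp$ is
$$\alpha[x]=\alpha_p\cdot Fx\colon Fc\to Gp .$$
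Naturality gives
$$\alpha[Ts\cdot x\cdot z]=Gs\cdot\alpha[x]\cdot Fz. \tag{7}$$

**Lemma 3.** *Let $D$ be a generating class of $T$-arrows.*

(i) *Two natural transformations $FT\Rightarrow G$ with the same values on $D$ are equal.*

(ii) *Suppose the members of $D$ are generic. A family $A_\delta\colon Fc\to Gq$, indexed by the $\delta\colon c\to Tq$ in $D$, is the family of values of a natural transformation if and only if, for all $\delta,\delta'\in D$,*
$$\delta'\cdot z=Tv\cdot\delta\quad\Longrightarrow\quad A_{\delta'}\cdot Fz=Gv\cdot A_\delta. \tag{N}$$

*Proof.* For each $p$, write $1_{Tp}=Ts_p\cdot\delta_p\cdot z_p$ with $\delta_p\in D$. By (7), $\alpha_p=Gs_p\cdot\alpha[\delta_p]\cdot Fz_p$. This proves (i).

In (ii), necessity follows from (7). For sufficiency, define
$$\alpha_p=Gs_p\cdot A_{\delta_p}\cdot Fz_p .$$
Take $\delta\colon c\to Tq$ in $D$ and $u\colon q\to p$, and put $z=z_p\cdot Tu\cdot\delta$. Then $Ts_p\cdot(\delta_p\cdot z)=Tu\cdot\delta$. So (G) gives $v$ with $\delta_p\cdot z=Tv\cdot\delta$ and $u=s_pv$. By (N),
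$$\alpha_p\cdot F(Tu\cdot\delta)=Gs_p\cdot A_{\delta_p}\cdot Fz=Gs_p\cdot Gv\cdot A_\delta=Gu\cdot A_\delta. \tag{8}$$
Taking $u=1$ gives $\alpha[\delta]=A_\delta$. Equation (8) also gives naturality: for $f\colon p\to p'$,
$$\alpha_{p'}\cdot FTf=\alpha_{p'}\cdot F\big(T(fs_p)\cdot\delta_p\big)\cdot Fz_p=G(fs_p)\cdot A_{\delta_p}\cdot Fz_p=Gf\cdot\alpha_p .\qquad\square$$

**Step 1: the data.** Since $\mathscr A$ is generic, (C1) shows that $\Delta_2$ generates for each composition functor $T(a,b)=a;b$. By (C2), $\Delta_0$ generates for each functor $1_X\colon\mathbf 1\to\mathscr A_{X,X}$. Every augmentation is generic for this functor, because $\mathbf 1$ has only one arrow.

Apply Lemma 3 with $F=L$, taking $G(a,b)=La;Lb$ in the first case and $G=1_{LX}$ in the second. Condition (N) becomes (a) and (b) respectively. So (6) is a bijection from pairs $(\varphi,\lambda)$ with $\varphi$ natural to pairs $(\Phi,\Lambda)$ satisfying (a) and (b). Under it, $\Phi_\delta=\varphi[\delta]$. It remains to match the other axioms.

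**Step 2: units.** If $\mathrm{lu}_c=(\varepsilon;c)\cdot\delta$, then (7) gives
$$(\lambda_X;Lc)\cdot\varphi[\mathrm{lu}_c]=(\lambda_X;Lc)\cdot(L\varepsilon;Lc)\cdot\varphi[\delta]=(\Lambda_\varepsilon;Lc)\cdot\Phi_\delta .$$
By (C4), axiom (d) therefore says exactly that the first equation of (3) holds at every $c\in\Omega_2$. Both sides of that equation are natural in $a$. Every $a$ is isomorphic to a member of $\Omega_2$: factor $\mathrm{lu}_a$ through a generic and use (C1). So (d) is equivalent to the first equation of (3). Symmetrically, by (C5), axiom (e) is equivalent to the second.

**Step 3: associativity.** Let $\alpha$ and $\beta$ be the left and right sides of (2). They are natural transformations $LT\Rightarrow G$, where $T(a,b,d)=(a;b);d$ and $G(a,b,d)=(La;Lb);Ld$. For any 2-cells $x,y$ of the appropriate types, (7) applied to $\varphi$ gives
$$\alpha[(y;r)\cdot x]=(\varphi[y];Lr)\cdot\varphi[x],\qquad\beta[\mathrm{as}\cdot(l;y)\cdot x]=\mathrm{as}\cdot(Ll;\varphi[y])\cdot\varphi[x]. \tag{9}$$
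So (c) says that $\alpha[w]=\beta[w]$ whenever $w$ is the common value of the two sides of an instance of (1). By (C3), these $w$ are all the cells $(\delta_2;r)\cdot\delta_1$ with $\delta_1,\delta_2\in\Delta_2$. By (P), they generate. By Lemma 3(i), axiom (c) is equivalent to $\alpha=\beta$. This proves (I).

**Step 4: transformations and icons.** The two sides of the first equation of (4) are natural transformations $FT\Rightarrow G$, where $T(a,b)=a;b$, $Fc=Lc;\vartheta_Z$ and $G(a,b)=\vartheta_X;(Ka;Kb)$. By naturality of $\vartheta$, the value of the left side at $\delta\colon c\to l;r$ is
$$(\vartheta_X;\psi_{l,r})\cdot\vartheta_{l;r}\cdot(L\delta;\vartheta_Z)=(\vartheta_X;\psi_{l,r})\cdot(\vartheta_X;K\delta)\cdot\vartheta_c=(\vartheta_X;\Psi_\delta)\cdot\vartheta_c .$$
The value of the right side is $(\vartheta_l*\vartheta_r)\cdot(\Phi_\delta;\vartheta_Z)$.

For the second equation of (4), take $T=1_X$ and $Fn=Ln;\vartheta_X$. By the same computation, the two sides have values $(\vartheta_X;\Gamma_\varepsilon)\cdot\vartheta_n$ and $\iota\cdot(\Lambda_\varepsilon;\vartheta_X)$ at $\varepsilon$. Since $\Delta_2$ and $\Delta_0$ generate, Lemma 3(i) gives (II).

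For (5), take $F=L$. By naturality of $\vartheta$, the values of the two sides at $\delta$ are $\Psi_\delta\cdot\vartheta_c$ and $(\vartheta_l;\vartheta_r)\cdot\Phi_\delta$. The values at $\varepsilon$ are $\Gamma_\varepsilon\cdot\vartheta_n$ and $\Lambda_\varepsilon$. Lemma 3(i) gives (III). $\blacksquare$

**Remark.** This proof uses only (G), and never the uniqueness of liftings. Theorem 1 therefore remains true if "generic" is weakened throughout to "satisfying (G)".

## 4. The hypothesis (P)

### 4.1. Where it comes from, and when it holds

In the paragraph beginning "Before checking associativity", the proof in [W1] replaces a composable pair of generics by an isomorphic composable pair in $\Delta_2$. But once $\delta_1\colon c\to h;r$ has been chosen in $\Delta_2$, axiom (C1) only supplies a $\delta_2$ whose domain is *isomorphic* to $h$. Axioms (C3) and (c) require it to be *equal* to $h$.

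Whenever that replacement is always possible, (P) holds. Indeed, given $x\colon c\to(a;b);d$, factor $x=(y;u)\cdot\delta_1$ and then $y=(s;t)\cdot\delta_2$, with $\delta_1,\delta_2$ generic. This gives
$$x=((s;t);u)\cdot(\delta_2;r)\cdot\delta_1, \tag{10}$$
and the replacement moves $\delta_1,\delta_2$ into $\Delta_2$.

In particular, (P) holds if one can always take $\zeta=1$ in (C1), since both factorisations can then be made in $\Delta_2$. This covers the class of all generics, and the classes used in [W1, §3] for cartesian monoidal categories, spans and polynomials.

The remaining example there is finite sets and bijections, with $\Delta_2$ the standard maps $[m+n]\to[m]\sqcup[n]$. It satisfies (P) too. After enumerating $A$, $B$ and $E$, any bijection $C\to(A\sqcup B)\sqcup E$ differs from the standard composite by a bijection of domains.

### 4.2. It cannot be dropped

**Proposition 4.** *There are a finite generic 2-category $\mathscr A$, a coherent pair in it, and a locally defined functor $L\colon\mathscr A\to\mathscr C$ with strictly fewer oplax structures than families satisfying* (a)–(e).

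*Proof.* Write $\equiv$ for congruence modulo 3. Let $\mathscr A$ have one object, with 1-cells the elements of $\mathbb Z/6$ under addition. There is one 2-cell $a\to b$ if $a\equiv b$, and none otherwise. All 2-cells are invertible and all diagrams commute. So every cell $c\to l;r$ is generic, and $\mathscr A$ is generic.

Let $\Delta_0$ consist of all augmentations, and let
$$\Delta_2=\{\,c\to l;r\ :\ c\text{ is even, and }(l\text{ is odd or }r\equiv0)\,\}.$$
Each isomorphism class contains an even and an odd 1-cell, so (C1) holds. Axiom (C2) is trivial. The cells $c\to3;c$ and $c\to c;0$ give (C4) and (C5).

For (C3), let $\delta_1\colon c\to h;r$ and $\delta_2\colon h\to l;m$ lie in $\Delta_2$. Then $h$ is even, which forces $r\equiv0$. Choose an even $k\equiv m$. The cell $c\to l;k$ lies in $\Delta_2$ because $\delta_2$ does. The cell $k\to m;r$ lies in $\Delta_2$ because $r\equiv0$. So the pair is coherent.

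Let $\mathscr C$ have one object, one 1-cell, and 2-cells $\mathbb Z/2$, with both compositions given by addition. Let $L$ send every 2-cell to $0$.

Axioms (a) and (b) say that $\Phi_{c\to l;r}=f(l,r)$ for a function $f\colon(\mathbb Z/3)^2\to\mathbb Z/2$, and that $\Lambda$ is a constant $e$. Axioms (d) and (e) say that $f(0,-)=f(-,0)=e$. There are $32$ such pairs $(f,e)$. Axiom (c) imposes
$$f(l,m)+f(l+m,r)=f(m,r)+f(l,m+r) \tag{11}$$
only when $r\equiv0$, where it holds automatically. So exactly $32$ families satisfy (a)–(e).

An oplax structure on $L$ is one of these $32$ pairs for which (11) holds for all $l,m,r$. Take $e=0$ and let $f$ be the indicator function of $(1,1)$. Then (11) fails at $(l,m,r)=(1,1,2)$. So there are fewer than $32$ oplax structures. $\square$

### 4.3. Proof of Theorem 2

Only Step 3 used (P). By (7), the value that (c′) assigns to a generic $\delta$ is $\varphi[\delta]$. By (9), axiom (c′) says that $\alpha[w]=\beta[w]$ whenever $w$ is the common value of (1) for four generics. By (10), the cells $w=(\delta_2;r)\cdot\delta_1$ with $\delta_1,\delta_2$ generic generate. By Lemma 3(i), it suffices to write each such $w$ as the right side of (1) with $\delta_3,\delta_4$ generic. This is the observation of [W1, Remark 15], and here is a direct proof.

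Factoring $\mathrm{as}^{-1}\cdot w$ twice gives generics $\delta_3\colon c\to l';k$ and $\delta_4\colon k\to m';r'$ with
$$w=((s;t);u)\cdot w',\qquad w'=\mathrm{as}\cdot(l';\delta_4)\cdot\delta_3 .$$
Property (G) for $\delta_1$ gives $w'=(y;u')\cdot\delta_1$ with $(s;t)\cdot y=\delta_2$ and $uu'=1$. Property (G) for $\delta_2$ gives $y=(s';t')\cdot\delta_2$ with $ss'=1$ and $tt'=1$. Hence
$$w'=((s';t');u')\cdot w=((s's;t't);u'u)\cdot w' .$$
Removing the associator by naturality and cancelling $\delta_3$ gives $s's=1$ and $(t't;u'u)\cdot\delta_4=\delta_4$. Cancelling $\delta_4$ gives $t't=1$ and $u'u=1$. So $s,t,u$ are invertible, and $(s;k)\cdot\delta_3$ and $(t;u)\cdot\delta_4$ are the required generics. $\blacksquare$
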